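\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\son}{\mathfrak{so}_{2n+1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof of the limit shape theorem for tensor powers of
  the spinor representation of $\son$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Choose an irreducible component of the $N$-th tensor power of the
  spinor representation of $\son$ with probability proportional to its
  dimension. Nazarov, Nikitin and Postnova proved that its Young
  diagram has a limit shape as $n\to\infty$ and $N/n$ converges. We
  give a short elementary proof. The Weyl character formula expresses
  the moments of the diagram through powers of one tridiagonal matrix,
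  that of $d/dt$ acting on the functions $\sinh^{k}t\,\cosh^{M-k}t$.
  The limit density is the projection of a spherical cap onto a line.
  No multiplicity formula, variational problem or orthogonal
  polynomials are needed.
\end{abstract}

\section*{Introduction}

The first limit shape theorem for representations is due to Vershik
and Kerov \cite{VK} and to Logan and Shepp \cite{LS}, who treated the
Plancherel measure of the symmetric group. Kerov \cite{Kerov} and Biane
\cite{Biane} studied the corresponding measure for tensor powers of
the vector representation in type $A$. For the spinor representation
of $\son$ the limit shape was found by Nazarov, Nikitin and Postnova
\cite{NNP}.

Their proof starts from the product formula for the multiplicities
\cite{KLP}. It turns the measure into a logarithmic energy by
Stirling's formula, finds the minimizer from a Riemann--Hilbert problem
in two separate phases, and then estimates the probability of a
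deviation. Nazarov, Postnova and Scrimshaw \cite{NPS} extended this
variational proof to the other classical series. A second approach was
developed in \cite{NS,NNS} for the symplectic measure, which in
particle coordinates is the case of odd $N$. It also starts from the
product formula, writes the measure as a determinantal process, and
obtains the limit density, together with local limits, from the
asymptotics of Krawtchouk polynomials.

In this paper we derive the main theorem of \cite{NNP} directly from
the Weyl character formula. The measure $\mu_{n,N}$ and the boundary
$f_{n}$ of the rotated and scaled diagram are defined in
Section~\ref{sec:notations}.

\begin{theorem}
  \label{thm:shape}
  Let $N=N(n)$ be such that $(N+2n-1)/n\to c\in[2,\infty)$ as
  $n\to\infty$. Put $f(x)=1+\int_{0}^{x}(1-4\rho(t))\,dt$, where
  \begin{equation}
    \label{eq:rho}
    \rho(x)=\frac{1}{2\pi}\,\Re\arccos\frac{c-4}{\sqrt{c^{2}-4x^{2}}}
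    \quad\text{for } |x|<\frac{c}{2},
  \end{equation}
  and $\rho(x)=0$ otherwise. Then for every $\varepsilon>0$
  \[
    \mu_{n,N}\Bigl(\sup_{x\in\R}|f_{n}(x)-f(x)|>\varepsilon\Bigr)
    \xrightarrow[n\to\infty]{}0.
  \]
  Moreover, the uniform convergence is almost sure, however the
  diagrams for different $n$ are placed on one probability space.
\end{theorem}

Here $\Re\arccos y$ equals $0$ for $y\geq1$ and $\pi$ for $y\leq-1$.
The proof treats all values of $c$ and both parities of $N$ at once.

Several of its ingredients are known. Moments of random highest weights
were computed by applying differential operators to characters by
Bufetov and Gorin \cite{BG}, whose general law of large numbers
describes the limit through a deformed $R$-transform. Computing
expectations in an exterior power is the free fermion method, see
\cite{Ok}. Our tridiagonal matrix is the Sylvester--Kac matrix
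\cite{Kac}. Mixtures of arcsine laws were obtained from recurrence
coefficients by Kuijlaars and Van Assche \cite{KVA}, and for the
Krawtchouk ensemble by Ledoux \cite{Ledoux}. The count of paths in
Lemma~\ref{lem:limit} is the one used for polynomial ensembles by Hardy
\cite{Hardy}, see also \cite{BD}. The step that we have not found in
the literature is Lemma~\ref{lem:key}. It leads from the definition of
the measure straight to the tridiagonal matrix, so that neither the
probabilities nor a correlation kernel have to be computed.

The same lemma gives the recurrence coefficients needed for the central
limit theorem of \cite{NNP} in closed form, so we include that theorem
as a supplement. The particle coordinates $x_{i}$ are defined in
\eqref{eq:coordinates}.

\begin{theorem}
  \label{thm:clt}
  In the setting of Theorem~\ref{thm:shape} let $c>2$, and let
  $g\in C^{1}(\R)$ be real. Then
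  $\sum_{i}g(x_{i}^{2})-\E\sum_{i}g(x_{i}^{2})$ converges in
  distribution to
  $\mathcal{N}\bigl(0,\sum_{k\geq1}k|\hat g_{k}|^{2}\bigr)$, where
  \[
    \hat g_{k}=\frac{1}{2\pi}\int_{0}^{2\pi}
    g\bigl((c-2)(1+\cos\theta)\bigr)e^{-ik\theta}\,d\theta.
  \]
\end{theorem}

Section~\ref{sec:notations} contains the definitions. In
Section~\ref{sec:moments} we find exact formulas for the mean and the
variance of the moments of a diagram. In Section~\ref{sec:convergence}
we pass to the limit and complete the proof of Theorem~\ref{thm:shape}.
Section~\ref{sec:clt}, which is not used in that proof, deduces
Theorem~\ref{thm:clt} from a result of Breuer and Duits. Some remarks
are collected in the Conclusion.

\section{Notations and the measure on diagrams}
\label{sec:notations}

We write the highest weights of $\son$ in the orthogonal basis as
$\lambda=(\lambda_{1}\geq\dots\geq\lambda_{n}\geq0)$. The spinor
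representation $V^{\omega_{n}}$ has the $2^{n}$ weights
$(\pm\frac12,\dots,\pm\frac12)$, each with multiplicity one. If
$m_{\lambda}$ is the multiplicity of $V^{\lambda}$ in
$(V^{\omega_{n}})^{\otimes N}$, then
\[
  \mu_{n,N}(\lambda)=2^{-nN}\,m_{\lambda}\dim V^{\lambda}.
\]
Expectations are taken with respect to this measure. Put
\begin{equation}
  \label{eq:coordinates}
  M=N+2n-1,\qquad a_{i}=2\lambda_{i}+2(n-i)+1,\qquad
  x_{i}=\frac{a_{i}}{2n}.
\end{equation}
When $m_{\lambda}>0$ we have $\lambda_{1}\leq N/2$, so
$M\geq a_{1}>\dots>a_{n}\geq1$, and $a_{i}-a_{i+1}\geq2$.

The generalized Young diagram of $\lambda$ has $n$ rows of lengths
$\lambda_{i}$. As in \cite{NNP}, it is scaled by $\sqrt2/n$, rotated by
$45^{\circ}$ and placed with its corner at $(1,0)$. Its upper boundary
$f_{n}$ starts at $f_{n}(0)=1$. It has slope $-1$ on the intervals of
length $1/n$ centered at the points $x_{i}$, and slope $+1$ elsewhere
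on $[0,\infty)$. It is continued to $x<0$ so that $f_{n}'$ is even.
Thus
\begin{equation}
  \label{eq:boundary}
  f_{n}(x)=1+\int_{0}^{x}(1-4\rho_{n}(t))\,dt,
\end{equation}
where $\rho_{n}$ is the probability density that equals $\frac12$ on
the $2n$ intervals of length $1/n$ centered at $\pm x_{i}$ and vanishes
elsewhere.

For functions $\phi_{1},\dots,\phi_{n}$ of one variable, let
$\phi_{1}\wedge\dots\wedge\phi_{n}$ denote the function
$\det[\phi_{j}(t_{i})]_{i,j=1}^{n}$ of $(t_{1},\dots,t_{n})$. We write
characters in the variables in which a weight $\nu$ contributes
$\exp(2\sum_{i}\nu_{i}t_{i})$. Then the spinor character is
$\prod_{i}2\cosh t_{i}$, the value $\chi_{\lambda}(0)$ is
$\dim V^{\lambda}$, and the Weyl character formula
\cite[\S24.2]{FH} reads
\begin{equation}
  \label{eq:weyl}
  \chi_{\lambda}=\frac{A_{\lambda}}{A_{0}},\qquad
  A_{\lambda}=\sinh(a_{1}t)\wedge\dots\wedge\sinh(a_{n}t).
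\end{equation}
For $\lambda=0$ the numbers $a_{i}$ form the set
\[
  K=\{1,3,\dots,2n-1\}.
\]

\section{Moments of the diagram}
\label{sec:moments}

\subsection{Expectation as a coefficient of a determinant}

Introduce the functions
\[
  u_{k}(t)=\sinh^{k}t\,\cosh^{M-k}t\quad(0\leq k\leq M),\qquad
  \Omega=u_{1}\wedge u_{3}\wedge\dots\wedge u_{2n-1}.
\]
Since $u_{k}(t)\sim t^{k}$ as $t\to0$, the $u_{k}$ are linearly
independent. For a function $G$ of $n$ variables put
\[
  \langle G\rangle=\lim_{\delta\to0}
  \frac{G(\delta,2\delta,\dots,n\delta)}{\Omega(\delta,2\delta,\dots,n\delta)}
\]
when the limit exists. The denominator is asymptotic to
$\delta^{n^{2}}$ times the nonzero Vandermonde determinant
$\det[i^{2j-1}]$. Any set of $n$ odd positive integers other than $K$
has sum greater than $n^{2}$. Hence $\langle\Omega\rangle=1$, and for
odd $k_{1},\dots,k_{n}$
\begin{equation}
  \label{eq:vanish}
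  \langle u_{k_{1}}\wedge\dots\wedge u_{k_{n}}\rangle=0
  \quad\text{unless}\quad\{k_{1},\dots,k_{n}\}=K.
\end{equation}
In other words, $\langle\,\cdot\,\rangle$ extracts the coefficient of
$\Omega$. Write $D=\frac{1}{2n}\frac{d}{dt}$ and
$D_{i}=\frac{1}{2n}\frac{\partial}{\partial t_{i}}$.

\begin{lemma}
  \label{lem:key}
  For every symmetric polynomial $F$ in $n$ variables
  \[
    \E\,F(x_{1}^{2},\dots,x_{n}^{2})=
    \bigl\langle F(D_{1}^{2},\dots,D_{n}^{2})\,\Omega\bigr\rangle.
  \]
\end{lemma}
\begin{proof}
  For $a\in K$ we have
  \[
    2\sinh at=\bigl[(\cosh t+\sinh t)^{a}-(\cosh t-\sinh t)^{a}\bigr]
    (\cosh^{2}t-\sinh^{2}t)^{(2n-1-a)/2}.
  \]
  The right-hand side is a homogeneous polynomial of degree $2n-1$ in
  $\sinh t$ and $\cosh t$, odd in $\sinh t$. So the $n$ linearly
  independent functions $\cosh^{N}t\,\sinh at$, $a\in K$, lie in the
  span of the $n$ functions $u_{k}$, $k\in K$. Taking determinants, we
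  get
  \begin{equation}
    \label{eq:omega}
    A_{0}\prod_{i}\cosh^{N}t_{i}=\kappa\,\Omega
  \end{equation}
  with a constant $\kappa\neq0$. By \eqref{eq:weyl} and
  \eqref{eq:omega},
  $A_{\lambda}/\Omega=\kappa\chi_{\lambda}/\prod_{i}\cosh^{N}t_{i}$,
  so $\langle A_{\lambda}\rangle=\kappa\dim V^{\lambda}$.

  Now multiply the identity
  $\prod_{i}(2\cosh t_{i})^{N}=\sum_{\lambda}m_{\lambda}\chi_{\lambda}$
  by $2^{-nN}A_{0}$:
  \[
    \kappa\,\Omega=2^{-nN}\sum_{\lambda}m_{\lambda}A_{\lambda}.
  \]
  Since $F$ is symmetric, the operator $F(D_{1}^{2},\dots,D_{n}^{2})$
  multiplies every term of the determinant $A_{\lambda}$ by
  $F(x_{1}^{2},\dots,x_{n}^{2})$. Apply this operator to both sides,
  take $\langle\,\cdot\,\rangle$ and cancel $\kappa$.
\end{proof}

\subsection{Mean and variance}

By the product rule, $D$ is tridiagonal in the basis $u_{k}$:
\begin{equation}
  \label{eq:kac}
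  Du_{k}=\frac{k}{2n}\,u_{k-1}+\frac{M-k}{2n}\,u_{k+1}.
\end{equation}
Fix an integer $r\geq1$, and write
\[
  p_{r}=\sum_{i=1}^{n}x_{i}^{2r},\qquad
  D^{2r}u_{k}=\sum_{l}B_{lk}\,u_{l}.
\]
Note that $B_{lk}=0$ unless $l-k$ is even. Let $K'$ be the set of odd
$l$ with $2n<l\leq M$.

\begin{lemma}
  \label{lem:exact}
  For all $n$ and $N$
  \[
    \E\,p_{r}=\sum_{k\in K}B_{kk},\qquad
    \Var p_{r}=\sum_{k\in K}\sum_{l\in K'}B_{lk}B_{kl}.
  \]
\end{lemma}
\begin{proof}
  The operator $L=\sum_{i}D_{i}^{2r}$ acts on determinants by
  \[
    L(\phi_{1}\wedge\dots\wedge\phi_{n})=
    \sum_{j}\phi_{1}\wedge\dots\wedge D^{2r}\phi_{j}\wedge\dots\wedge\phi_{n}.
  \]
  Let $b=\sum_{k\in K}B_{kk}$, and let $\Omega_{k\to l}$ be $\Omega$
  with the factor $u_{k}$ replaced, in its place, by $u_{l}$.
  Determinants with a repeated factor vanish, so
  \[
    L\Omega=b\,\Omega+\sum_{k\in K}\sum_{l\in K'}B_{lk}\,\Omega_{k\to l}.
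  \]
  By \eqref{eq:vanish} we have $\langle L\Omega\rangle=b$. Likewise
  $\langle L\Omega_{k\to l}\rangle=B_{kl}$, because the only
  replacement of one factor that restores the set $K$ turns $u_{l}$
  back into $u_{k}$. Lemma~\ref{lem:key} now gives $\E\,p_{r}=b$ and
  $\E\,p_{r}^{2}=\langle L^{2}\Omega\rangle=b^{2}+\sum B_{lk}B_{kl}$.
\end{proof}

\section{Convergence to the limit shape}
\label{sec:convergence}

Put $R=c/2\geq1$, so that $M/(2n)\to R$.

\begin{lemma}
  \label{lem:limit}
  For fixed $r$ and $n\to\infty$
  \[
    \frac1n\,\E\,p_{r}\to\binom{2r}{r}\int_{0}^{1}s^{r}(R-s)^{r}\,ds,
    \qquad \Var p_{r}=O(1).
  \]
\end{lemma}
\begin{proof}
  By \eqref{eq:kac}, $B_{lk}$ is the total weight of the paths from $k$
  to $l$ with $2r$ steps $\pm1$. The step $j\to j-1$ has weight
  $j/(2n)$, the step $j\to j+1$ has weight $(M-j)/(2n)$, and the weight
  of a path is the product over its steps. A path that leaves $[0,M]$
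  has weight zero, so such paths may be included.

  There are $\binom{2r}{r}$ paths from $k$ to $k$. Each has $r$ steps
  down and $r$ steps up, and stays within distance $r$ of $k$. So,
  uniformly in $k\in K$,
  \[
    B_{kk}=\binom{2r}{r}s^{r}(R-s)^{r}+o(1),\qquad s=\frac{k}{2n}.
  \]
  These points $s$ are the midpoints of $n$ equal parts of $[0,1]$, and
  the first claim follows from Lemma~\ref{lem:exact} by a Riemann sum.

  Next, $0\leq B_{lk}\leq(M/n)^{2r}$, and $B_{lk}=0$ for $|l-k|>2r$. At
  most $r^{2}$ pairs $(k,l)\in K\times K'$ have $l-k\leq2r$. Hence
  $\Var p_{r}\leq r^{2}(M/n)^{4r}$.
\end{proof}

\begin{lemma}
  \label{lem:cap}
  The function $\rho$ in \eqref{eq:rho} is an even probability density,
  and
  \[
    \int x^{2r}\rho(x)\,dx=\binom{2r}{r}\int_{0}^{1}s^{r}(R-s)^{r}\,ds.
  \]
\end{lemma}
\begin{proof}
  Let $(X,Y,Z)$ be a uniform random point of the spherical cap
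  \[
    X^{2}+Y^{2}+Z^{2}=R^{2},\qquad Z\geq R-2.
  \]
  By Archimedes' theorem, the area element of the sphere is
  $R\,dh\,d\theta$, where $h$ is the coordinate along any axis and
  $\theta$ is the angle around it. In particular the cap has area
  $4\pi R$.

  Take first the $Z$-axis. Then $Z=R-2s$ and
  $X=2\sqrt{s(R-s)}\cos\theta$, where $s\in[0,1]$ and $\theta$ are
  uniform and independent. The mean of $(2\cos\theta)^{2r}$ is
  $\binom{2r}{r}$, so the mean of $X^{2r}$ is the right-hand side
  above.

  Now take the $X$-axis. On the circle $X=x$, $|x|<R$, we have
  $Z=\sqrt{R^{2}-x^{2}}\cos\theta$. The angles for which $Z\geq R-2$
  form a set of length
  \[
    2\,\Re\arccos\frac{R-2}{\sqrt{R^{2}-x^{2}}}=4\pi\rho(x).
  \]
  So $X$ has density $R\cdot4\pi\rho(x)/(4\pi R)=\rho(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
  Place the diagrams on one probability space in any way. By
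  Lemma~\ref{lem:limit} the variances of $p_{r}/n$ are $O(n^{-2})$ and
  hence summable. Chebyshev's inequality, the Borel--Cantelli lemma and
  Lemmas~\ref{lem:limit} and~\ref{lem:cap} show that almost surely
  \[
    \int x^{2r}\rho_{n}(x)\,dx=\frac{p_{r}}{n}+O\Bigl(\frac1n\Bigr)
    \to\int x^{2r}\rho(x)\,dx\qquad\text{for all } r\geq1.
  \]
  The odd moments of $\rho_{n}$ and $\rho$ vanish, and all these
  densities are supported in one bounded interval. By the Weierstrass
  theorem, $\rho_{n}\,dx\to\rho\,dx$ weakly. The distribution function
  $\Phi$ of $\rho$ is continuous, so the distribution functions
  $\Phi_{n}$ of $\rho_{n}$ converge to it uniformly on $\R$ (P\'olya's
  theorem). Finally $\Phi_{n}(0)=\Phi(0)=\frac12$, and
  \eqref{eq:boundary} gives $f_{n}-f=4(\Phi-\Phi_{n})$. Thus
  $\sup_{x}|f_{n}(x)-f(x)|\to0$ almost surely, and therefore in
  probability.
\end{proof}

\section{The central limit theorem}
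\label{sec:clt}

As in \cite{NNP}, Theorem~\ref{thm:clt} is reduced to the following
result.

\begin{prop}[{\cite[Corollary 2.2 and Theorem 2.3]{BD}}]
  \label{prop:bd}
  Let $w_{n}$ be probability measures supported in one compact subset
  of $\R$. Suppose that their Jacobi matrices satisfy
  $J^{(n)}_{n+j,n+j}\to\beta$ and $J^{(n)}_{n+j,n+j+1}\to\alpha>0$ for
  each fixed $j\in\mathbb{Z}$. Let $y_{1},\dots,y_{n}$ have the law
  proportional to $\prod_{i<j}(y_{i}-y_{j})^{2}\prod_{i}dw_{n}(y_{i})$.
  Then for real $g\in C^{1}(\R)$ the centered sum $\sum_{i}g(y_{i})$
  converges in distribution to
  $\mathcal{N}\bigl(0,\sum_{k\geq1}k|\hat g_{k}|^{2}\bigr)$, where
  $\hat g_{k}$ are the Fourier coefficients of
  $g(\beta+2\alpha\cos\theta)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
  By \eqref{eq:kac}, $D^{2}$ is tridiagonal in the basis
  $u_{1},u_{3},\dots$ of odd indices. Conjugation by a positive
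  diagonal matrix turns it into the Jacobi matrix $J$ with entries
  \begin{align*}
    J_{jj}&=\frac{k(M-k+1)+(k+1)(M-k)}{4n^{2}},\\
    J_{j,j+1}&=\frac{\sqrt{(k+1)(k+2)(M-k)(M-k-1)}}{4n^{2}},
    \qquad k=2j-1.
  \end{align*}
  For $j=n+O(1)$ they tend to $\beta=c-2$ and $\alpha=(c-2)/2$, and all
  the entries are bounded uniformly in $n$. Let $w_{n}$ be the spectral
  measure of $J$ at the first basis vector, with orthonormal
  polynomials $P_{0},P_{1},\dots$ For a polynomial $h$ we have
  $h(J)_{ij}=\int hP_{i-1}P_{j-1}\,dw_{n}$. Diagonal conjugation
  preserves principal minors, so Lemma~\ref{lem:key}, formula
  \eqref{eq:vanish} and the Cauchy--Binet formula give
  \begin{align*}
    \E\prod_{i}h(x_{i}^{2})
    &=\bigl\langle h(D^{2})u_{1}\wedge\dots\wedge h(D^{2})u_{2n-1}\bigr\rangle
      =\det[h(J)_{ij}]_{i,j=1}^{n}\\
    &=\frac{1}{n!}\int\det[P_{j-1}(y_{i})]^{2}\prod_{i}h(y_{i})\,dw_{n}(y_{i}).
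  \end{align*}
  The values of $h$ on a finite set are arbitrary, so this identity
  determines the law of the set $\{x_{i}^{2}\}$. Since
  $\det[P_{j-1}(y_{i})]$ is a multiple of the Vandermonde determinant,
  it is the law of $\{y_{i}\}$ in Proposition~\ref{prop:bd}, and the
  theorem follows.
\end{proof}

\section*{Conclusion}

The proof of Theorem~\ref{thm:shape} rests on one feature of the spinor
representation: its character is a product over the coordinates. This
is why its powers times the Weyl denominator remain a single
determinant \eqref{eq:omega}.

The two phases of \cite{NNP} are visible in Lemma~\ref{lem:cap}. For
$c>4$ the cap is smaller than a hemisphere, and the circles $X=x$ with
$x^{2}>2c-4$ miss it, so $\rho=0$ there. For $c<4$ it is larger than a
hemisphere and contains these circles, so $\rho=\frac12$ there. For
$c=4$ it is a hemisphere, and $\rho=\frac14$ on $(-2,2)$. The sphere
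itself is the usual classical limit of the $(M+1)$-dimensional
representation of $\mathfrak{sl}_{2}$, which the $u_{k}$ span.

The argument uses only moments of fixed order. It gives no information
on local statistics, for which we refer to \cite{NS,NNS}.

\end{document}
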